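\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{esssup}

\begin{document}
\title{Optimal Regularity for Recursive Stochastic Control Problems with Controlled Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nondegenerate diffusion in a smooth domain whose direction of reflection is chosen by a controller. The cost is given by a generalized backward stochastic differential equation, and the boundary condition of the Hamilton-Jacobi-Bellman equation is only Lipschitz in the gradient. We prove that, in every dimension, the gradient of the value function is H\"older continuous up to the boundary with exponent $\frac2\pi\arctan\frac1\ell$, where $2\ell$ bounds the diameter of the set of admissible tangential pushes. This exponent cannot be improved, and the estimate holds for nonconvex Hamiltonians as well. When the control of the reflection is scalar, we also show that all blow-up limits are two-dimensional, and we find the exact regularity threshold for each control set.
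\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$, and let $\sigma$ be a $C^\infty$ field of invertible $d\times d$ matrices on $\bar D$. Put $a=\sigma\sigma^T$ and $\cL=\frac12\tr(aD^2)$. Directions of reflection will be measured in the Riemannian metric $\langle\xi,\eta\rangle=\xi\cdot a^{-1}\eta$, which is the Euclidean one if $\sigma=I$. We write $\nu$ for the inward unit normal in this metric. Any vector pointing strictly into $D$ at $x\in\Gamma$ is a positive multiple of $\nu(x)+\beta$ with $\beta\in T_x\Gamma$.

Given a control $u=(u^1,u^2)$ with values in $U_1\times U_2$, the state follows the reflected stochastic differential equation (SDE)
\begin{equation}\label{sde}
\left\{\begin{aligned}
dX_s&=b(X_s,u^1_s)\,ds+\sigma(X_s)\,dB_s+\big(\nu(X_s)+\beta(X_s,u^2_s)\big)\,dK_s,\qquad X_t=x,\\
X_s&\in\bar D,\qquad K_s=\int_t^sI_{\{X_r\in\Gamma\}}\,dK_r,\qquad K\text{ is continuous and increasing}.
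\end{aligned}\right.
\end{equation}
The controller maximizes $J(t,x;u)=Y_t$, where $(Y,Z)$ solves the generalized backward stochastic differential equation (GBSDE)
\begin{equation}\label{gbsde}
-dY_s=f(s,X_s,Y_s,Z_s,u^1_s)\,ds+g(s,X_s,Y_s,u^2_s)\,dK_s-Z_s\,dB_s,\qquad Y_T=\Phi(X_T).
\end{equation}
This leads to the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{hjb}
\left\{\begin{aligned}
&\p_tW+\cL W+F(t,x,W,DW)=0&&\text{in }[0,T)\times D,\\
&\p_\nu W+H(t,x,W,DW)=0&&\text{on }[0,T)\times\Gamma,\\
&W(T,\cdot)=\Phi&&\text{on }\bar D,
\end{aligned}\right.
\end{equation}
with the Hamiltonians
\begin{equation}\label{ham}
\begin{aligned}
F(t,x,w,p)&=\max_{u\in U_1}\{b(x,u)\cdot p+f(t,x,w,\sigma^Tp,u)\},\\
H(t,x,w,p)&=\max_{u\in U_2}\{\beta(x,u)\cdot p+g(t,x,w,u)\}.
\end{aligned}
\end{equation}
The best direction of reflection is determined by the values of $DW$ on $\Gamma$. Our aim is to find out how regular these values are.

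GBSDEs are due to Pardoux and Zhang \cite{PZ}. Li and Tang \cite{LT} used them as cost functionals for normally reflected systems, and identified the value function as the viscosity solution of a problem whose boundary condition is nonlinear in $W$ and linear in $DW$. Control of the reflection was studied by Bouchard \cite{Bo} and by Biswas, Ishii, Saha and Wang \cite{BISW}, again through viscosity solutions. For the viscosity theory of boundary conditions which are nonlinear in $DW$, see Ishii \cite{I}, Barles \cite{B}, and Barles and Da Lio \cite{BD}.

Uniformly elliptic Bellman equations with a linear oblique condition have classical solutions (Lions and Trudinger \cite{LTr}; see \cite{LZ,BKK,BOR} for recent work on linear oblique conditions). The same is true for smooth nonlinear conditions (Lieberman and Trudinger \cite{LiT}, Dong \cite{Do}, Ural'tseva \cite{U}). But $H$ in \eqref{ham} has a corner wherever two directions tie. Since $H(DW)$ has the same order as $\p_\nu W$, it is not a perturbation. The gradient estimates which survive the corner come from the Krylov-Safonov theory, and their H\"older exponent is small and unspecified. This is also the situation for the nonlocal analogue of \eqref{hjb}, the critical Hamilton-Jacobi equation of Silvestre \cite{S}. Explicit exponents in all dimensions are known for problems of obstacle type; see Athanasopoulos and Caffarelli \cite{AC} and, closest to this paper, Fern\'andez-Real and Ros-Oton \cite{FR}, where the arctangent of a fixed critical drift appears. For harmonic functions in the plane, the exponents below can be read off from classical complex analysis. We know of no sharp result for \eqref{hjb} beyond that case.

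In this paper we prove the following. If the vectors $\beta(x,u)$, $u\in U_2$, lie in a set of diameter at most $2\ell$, then $DW$ is H\"older continuous up to $\Gamma$ with exponent
\begin{equation}\label{alpha}
\alpha=\frac2\pi\arctan\frac1\ell
\end{equation}
(Theorem \ref{thA}). In particular, if the reflection may be tilted by an angle of at most $\theta$ from $\nu$, then
$$W(t,\cdot)\in C^{1,\,1-2\theta/\pi}(\bar D),\qquad t<T.$$
The exponent does not depend on the dimension, on the domain or on the costs. It is the best possible already for a Brownian motion with drift in a ball (Proposition \ref{sharp}). No convexity of $F$ or $H$ is used, so the Isaacs equations of games are covered too. When the vectors $\beta(x,u)$ lie on a segment, as they do for two actions or for $d=2$, we obtain the exact threshold for each position of the segment (Theorem \ref{thB}). For example, switching between $\nu$ and one direction at an angle $\theta$ from $\nu$ gives the threshold $1-\theta/\pi$, which always exceeds $1/2$. The regularity also yields a verification theorem with explicit nearly optimal controls (Theorem \ref{thC}). In contrast with \cite{LT}, the matrix $\sigma$ is here nondegenerate and is not controlled.

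Theorem \ref{thA} rests on a two-point maximum principle for the tangential derivatives. This method goes back to Ishii and Lions \cite{IL} and, in probabilistic form, to the mirror coupling of Lindvall and Rogers \cite{LR}. Kiselev, Nazarov and Volberg \cite{KNV} used it for a critical nonlocal equation, and Andrews and Clutterbuck \cite{AnC} for sharp estimates on manifolds. We keep the two points at the same distance from $\Gamma$. The problem then reduces to one in a quarter plane, which has an exact barrier. Theorem \ref{thB} is proved by blow-up, in the manner of Simon \cite{Si} and of Caffarelli, Ros-Oton and Serra \cite{CRS}. There is no convex contact set here from which to start the classification of the limits. We use instead a two-point version (Lemma \ref{mono}) of Caffarelli's lemma on directional monotonicity \cite{C}.

Section 2 collects the assumptions and some known estimates. Section 3 formulates the control problem, states the results and shows that they are sharp. Theorems \ref{thA} and \ref{thB} are proved in Sections 4 and 5. The Appendix contains the construction of smooth approximations (Section 6.1) and the proof of Theorem \ref{thC} (Section 6.2).

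\section{Preliminaries}

Throughout, $B$ is a $d$-dimensional Brownian motion and $\mathbb F=(\cF_s)_{0\le s\le T}$ is its augmented filtration. The first lemma follows from \cite[Theorem 1.6 and Proposition 1.1]{PZ}; see also \cite[Section 2]{LT}.

\begin{lemma}\label{pz}
Let $K$ be continuous, increasing and adapted, with $E[e^{cK_T}]<\infty$ for all $c$. A GBSDE driven by $ds$ and $dK_s$, with a bounded terminal value and with generators which are uniformly Lipschitz and bounded at the origin, has a unique solution such that $E[\sup_s|Y_s|^2+\int|Z_s|^2ds]<\infty$. This expectation is bounded in terms of $T$, the bounds on the data and the exponential moments of $K_T$.
\end{lemma}

We study \eqref{hjb} for general $F:[0,T]\times\bar D\times\R\times\R^d\to\R$ and $H:[0,T]\times\Gamma\times\R\times\R^d\to\R$, under the following conditions, where $C_0,\ell>0$.

\medskip
\noindent{\bf (H2.1)} $\Phi$ is continuous. The functions $G=F$ and $G=H$ are locally Lipschitz, and almost everywhere
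$$|G|+|\p_tG|+|D_xG|\le C_0(1+|w|+|p|),\qquad|\p_wG|+|D_pG|\le C_0.$$

\noindent{\bf (H2.2)} There are nonempty compact convex sets $\cB(x)\subset T_x\Gamma\cap\{|\beta|\le C_0\}$, which are $C_0$-Lipschitz in $x$ for the Hausdorff distance and have diameter at most $2\ell$ for $\langle\cdot,\cdot\rangle$, such that
$$H(t,x,w,p)-H(t,x,w,p')\le\max_{\beta\in\cB(x)}\beta\cdot(p-p').$$

For smooth $H$ the last inequality says that $D_pH\in\cB(x)$. It implies that $H$ depends on $p$ only through $\Pi p$, where $\Pi=\Pi(x)$ is the Euclidean projection onto $T_x\Gamma$. Unless we say otherwise, constants $C,\kappa$ depend only on $D,\sigma,T,C_0,\ell,\|\Phi\|_\infty$ and the H\"older exponents in use.

Let $Q_S=[0,S]\times\bar D$ and $0<\mu<1$. We write $[\,\cdot\,]_\mu$ and $|\cdot|_\mu$ for the H\"older seminorm and norm with respect to the distance $|x-x'|+|t-t'|^{1/2}$. The space $C^{1+\mu}(Q_S)$ has the norm
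$$|w|_{1+\mu;S}=\|w\|_\infty+\|Dw\|_\infty+[w]_{1+\mu},\qquad
[w]_{1+\mu}=[Dw]_\mu+\sup\frac{|w(t,x)-w(t',x)|}{|t-t'|^{(1+\mu)/2}},$$
and $C^{2+\mu}$ is the usual parabolic Schauder space. We need three classical facts; see \cite{LSU} and \cite[Chapters IV--VI]{L96}.

\begin{lemma}\label{lin}
Let $T/2\le S\le T$, $0<\delta<\mu<1$ and $w\in C^{1,2}(Q_S)$.

{\rm(i)} If $w$ vanishes near $t=S$, then $|w|_{1+\mu;S}\le C\big(\|\p_tw+\cL w\|_\infty+|\p_\nu w|_{\mu;[0,S]\times\Gamma}\big)$.

{\rm(ii)} If $[t,t+r^2]\times\{x':|x'-x|\le r\}\subset Q_S$, then $|D^2w(t,x)|\le C\big(r^{\delta-1}|w|_{1+\delta;S}+|\p_tw+\cL w|_\delta\big)$.

{\rm(iii)} For $0<\eps<1$, $|w|_{1+\delta;S}\le\eps|w|_{1+\mu;S}+C\eps^{-\kappa}\|w\|_\infty$.
\end{lemma}

A continuous function $w$ is a viscosity subsolution of the first two lines of \eqref{hjb} if the following holds. Whenever $\varphi\in C^{1,2}$ touches $w$ from above at $(t,x)$, $t<T$, either $\p_t\varphi+\cL\varphi+F(t,x,\varphi,D\varphi)\ge0$, or $x\in\Gamma$ and $\p_\nu\varphi+H(t,x,\varphi,D\varphi)\ge0$. Supersolutions are defined symmetrically. A viscosity solution of \eqref{hjb} is both, and equals $\Phi$ at time $T$.

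\begin{lemma}\label{comp}
Let $w$ be a viscosity subsolution, $0\le S_0<S\le T$, $\eps\ge0$ and $\varphi\in C^{1,2}([S_0,S]\times\bar D)$. Suppose that
$$\p_t\varphi+\cL\varphi+F(\cdot,\varphi,D\varphi)\le\eps,\qquad\p_\nu\varphi+H(\cdot,\varphi,D\varphi)\le\eps,\qquad w(S,\cdot)\le\varphi(S,\cdot)+\eps.$$
Then $w\le\varphi+C\eps$ on $[S_0,S]\times\bar D$. The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Take a smooth $\psi$ with $1\le\psi\le2$ in $D$, and with $\psi=2$, $\p_\nu\psi\le-2C_0-1$ on $\Gamma$. For large $c$, the function $\Xi=e^{c(T-t)}\psi$ satisfies $\p_t\Xi+\cL\Xi+C_0(\Xi+|D\Xi|)\le-1$. On $\Gamma$ it satisfies $\p_\nu\Xi+C_0\Xi\le-1$ and $\Pi D\Xi=0$. Suppose that $m=\max(w-\varphi)/\Xi>\eps$. Then $\varphi+m\Xi$ touches $w$ from above at a time $t<S$, and both expressions in the definition of a subsolution are at most $\eps-m<0$. This is a contradiction. (A contact at $t=S_0$ is avoided by adding a small multiple of $(t-S_0)^{-1}$ to $m$.)
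\end{proof}

\section{Formulation of the problem and main results}

We make the following assumption on the control system.

\medskip
\noindent{\bf (H3.1)} $U_1,U_2$ are compact metric spaces. The functions $b,\beta,f,g,\Phi$ are continuous, and $\beta(x,u)\in T_x\Gamma$. Uniformly in the control, $b,f,g$ are Lipschitz in their other variables and $\beta$ is bounded in $C^2(\Gamma)$.
\medskip

Then the Hamiltonians \eqref{ham} satisfy (H2.1) and (H2.2), with $\cB(x)$ the convex hull of $\beta(x,U_2)$.

\begin{definition}
An admissible control on $[t,T]$ is a progressively measurable process $u$ with values in $U_1\times U_2$, together with an adapted continuous solution $(X,K)$ of \eqref{sde}. It is a step control if it takes finitely many values and is constant on each interval of a deterministic partition.
\end{definition}

For a step control, \eqref{sde} has a unique strong solution. Indeed, on each interval it is an equation with Lipschitz coefficients and a $C^2$ oblique field in a smooth domain \cite{LS,DI}. For every admissible control $K_T$ has all exponential moments (see \eqref{Kest}), so $J(t,x;u)$ is well defined by Lemma \ref{pz}.

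\begin{theorem}\label{thA}
Assume {\rm(H2.1)} and {\rm(H2.2)}, and let $\alpha$ be given by \eqref{alpha}. Then \eqref{hjb} has a unique viscosity solution $W\in C(Q_T)$, and
\begin{equation}\label{main}
|W|_{1+\alpha;S}\le C(T-S)^{-\kappa},\qquad T/2\le S<T.
\end{equation}
Moreover, $W\in C^{1,2}([0,T)\times D)$, and the equation and the boundary condition hold pointwise.
\end{theorem}

The number $\alpha$ does not change when $\cB(x)$ is translated. A finer quantity is the angular width
$$\omega(\cB)=\max\big\{\arctan\langle\beta,e\rangle-\arctan\langle\beta',e\rangle:\ \beta,\beta'\in\cB,\ e\text{ a unit tangent vector}\big\}.$$
Put $\omega=\sup_{x\in\Gamma}\omega(\cB(x))$. Then $\omega\le2\arctan\ell$, that is, $1-\omega/\pi\ge\alpha$.

\begin{theorem}\label{thB}
Assume in addition that $H$ is convex in $p$ and that each $\cB(x)$ is a segment or a point. Then $W\in C^{1+\mu}(Q_S)$ for all $0<\mu<1-\omega/\pi$ and $S<T$.
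\end{theorem}

\begin{theorem}\label{thC}
Assume {\rm(H3.1)} and let $W$ solve \eqref{hjb}--\eqref{ham}. Then $W(t,x)=\esssup_uJ(t,x;u)$ a.s., where $u$ ranges over the admissible controls. The supremum is approached in $L^1$ by step controls which nearly maximize \eqref{ham}, with $(w,p)=(W,DW)$, at the times of a fine grid.
\end{theorem}

\begin{remark}\rm
Let $(X,K)$ solve \eqref{sde} with $b=0$ and $\beta=0$. For general $F$ and $H$, formula \eqref{ito} below shows that $Y_s=W(s,X_s)$ and $Z_s=(\sigma^TDW)(s,X_s)$ satisfy, on $[t,T)$,
$$-dY_s=F(s,X_s,Y_s,(\sigma^T)^{-1}Z_s)\,ds+H(s,X_s,Y_s,(\sigma^T)^{-1}Z_s)\,dK_s-Z_s\,dB_s.$$
In \cite{PZ,LT} the $dK$ term cannot contain $Z$, which is defined only for almost every time. Here the term makes sense because $Z$ has continuous paths.
\end{remark}

We now show that the exponents are sharp.

\begin{proposition}\label{sharp}
Let $d\ge2$.

{\rm(i)} Let $D$ be the unit ball and $\sigma=I$. For each $\ell>0$ there is a problem with two boundary actions which satisfies {\rm(H3.1)} and {\rm(H2.2)}, and for which $W(t,\cdot)\notin C^{1,\mu}(\bar D)$ for all $t$ and all $\mu>\alpha$.

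{\rm(ii)} Let $\cB\subset\R^{d-1}$ be compact and convex, with more than one point. There is a problem satisfying {\rm(H3.1)} in which each $\cB(x)$ is the image of $\cB$ under a linear isometry, and for which $W(t,\cdot)\notin C^{1,\mu}(\bar D)$ for all $t$ and all $\mu>1-\omega(\cB)/\pi$.
\end{proposition}

\begin{proof}
Given $b_-<b_+$, put $\theta_\pm=\arctan b_\pm$, $\mu_0=1-(\theta_+-\theta_-)/\pi$ and
$$P(\xi,y)=(1+\mu_0)^{-1}\,\mathrm{Re}\big(e^{i\theta_+}(\xi+iy)^{1+\mu_0}\big),\qquad y\ge0.$$
On $y=0$, the function $P_\xi-iP_y$ equals $\xi^{\mu_0}e^{i\theta_+}$ for $\xi>0$ and $-|\xi|^{\mu_0}e^{i\theta_-}$ for $\xi<0$. Hence
\begin{equation}\label{prof}
P_{\xi\xi}+P_{yy}=0\quad(y>0),\qquad P_y+\max(b_-P_\xi,b_+P_\xi)=0\quad(y=0).
\end{equation}
The function $P$ is smooth except at the origin, where it is $C^{1,\mu_0}$ and no better.

(i) Take $b_\pm=\pm\ell$, so that $\mu_0=\alpha$. Near the equator $\Sigma=\Gamma\cap\{x_d=0\}$ put $y=-\log|x|$ and $\xi=\arcsin(x_d/|x|)$. The gradients of $\xi$ and $y$ are orthogonal and have length $1/|x|$. Let $0\le\chi\le1$ be a smooth cutoff, supported near $\Sigma$ and equal to $1$ in a neighborhood of $\Sigma$. Define
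$$W=\Phi=\chi P(\xi,y),\qquad b=-\tfrac12\chi|x|^2(\Delta\xi\,D\xi+\Delta y\,Dy),\qquad\beta(x,u)=u\chi D\xi,\quad u=\pm\ell,$$
and
$$f=-\cL W-b\cdot DW,\qquad g=-\p_\nu W-\max_u\beta(\cdot,u)\cdot DW.$$
By \eqref{prof}, $f$ and $g$ vanish near $\Sigma$. They are therefore Lipschitz functions of $x$. The function $W$ is $C^1$ up to $\Gamma$ and solves \eqref{hjb} pointwise, so it is the viscosity solution.

(ii) Let $e$ attain $\omega(\cB)$, and let $b_\pm$ be the extreme values of $\beta\cdot e$ on $\cB$. Choose $D$ with $\Gamma$ diffeomorphic to a torus. Choose $\sigma$ so that a collar of $\Gamma$ is isometric to $(\R^{d-1}/\mathbb Z^{d-1})\times[0,1)$, in coordinates for which $e$ is the first basis vector. Let $\xi$ be the first coordinate and $y$ the last one. Take $U_2=\cB$ and $\beta(x,u)=u$, and choose $b$ so that $\cL+b\cdot D$ is half the flat Laplacian near $\Gamma$. Now define $W,f,g$ as in (i), with $\Sigma=\{\xi=y=0\}$.
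\end{proof}

\begin{remark}\rm
If $\cB$ has a diameter, of length $2\ell$, whose ends have the same norm, then $1-\omega(\cB)/\pi=\alpha$. So Theorem \ref{thA} is optimal for every set with $\cB=-\cB$, and for every ball if $d\ge3$. Theorem \ref{thB} gives the right threshold for every segment. We do not settle the endpoint $\mu=1-\omega/\pi$ in Theorem \ref{thB} when it exceeds $\alpha$. For the remaining sets $\cB$ we only obtain that the threshold lies in $[\alpha,1-\omega(\cB)/\pi]$.
\end{remark}

\section{Regularity of solutions of related HJB equations}

We call \eqref{hjb} a \emph{smooth problem} if $F,H,\Phi$ are $C^\infty$, satisfy (H2.1) and (H2.2), and $\p_\nu\Phi+H(T,x,\Phi,D\Phi)=0$ on $\Gamma$. The next lemma is proved in Section 6.1.

\begin{lemma}\label{approx}
{\rm(i)} A smooth problem has a solution in $C^{2+\alpha}(Q_T)\cap C^\infty([0,T)\times D)$.

{\rm(ii)} Under {\rm(H2.1)} and {\rm(H2.2)} there are smooth problems $(F_k,H_k,\Phi_k)$, with the same $\ell$ and with a constant $C_0$ independent of $k$, such that $\Phi_k\to\Phi$ and $\cB_k(x)\to\cB(x)$ uniformly, and
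$$|F_k-F|\le Ck^{-1}(1+|w|+|p|),\qquad|H_k-H|\le Ck^{-1}(1+|w|+|p|).$$
If $H$ is convex in $p$, then so is $H_k$.
\end{lemma}

Near $\Gamma$ we use normal coordinates $(x,y)\in\Gamma\times[0,y_0]$ for the metric $\langle\cdot,\cdot\rangle$, where $y$ is the distance to $\Gamma$ and $y_0\le1$. The metric reads $dy^2+\mathfrak g_y$, with $\mathfrak g_y$ a metric on $\Gamma$. We have $\p_y=\p_\nu$ on $\Gamma$, and
$$2\cL=\p_y^2+\Delta_{\mathfrak g_y}+\mathcal X,$$
where $\mathcal X$ is a smooth vector field. The main step is the following linear estimate. It requires no continuity of the oblique field.

\begin{proposition}\label{two}
Let $0<\delta\le\alpha$ and $N>0$. Let $q$ and its spatial gradient be continuous on $[0,S]\times\Gamma\times[0,y_0]$, and let $q$ be smooth for $y>0$. Suppose that $q(S,\cdot)=0$, $|q|\le N$ and
$$|2\p_tq+q_{yy}+\Delta_{\mathfrak g_y}q|\le Ny^{\delta-1}\qquad(y>0).$$
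Suppose also that at each point $(t,x,0)$ we have $|q_y+\beta\cdot Dq|\le N$ for some $\beta\in\cB(x)$. Then
$$|q(t,x,0)-q(t,x',0)|\le CN|x-x'|^\alpha.$$
\end{proposition}

\begin{proof}
We may take $N=1$.

Step 1. \emph{The barrier.} For $s,y\ge0$ write $\zeta=y+is=\rho e^{i\phi}$ with $0\le\phi\le\pi/2$, and let $\psi=\mathrm{Im}\,\zeta^\alpha$. This function is harmonic, its second derivatives are bounded by $\rho^{\alpha-2}$, and
$$\psi\ge\alpha s\rho^{\alpha-1},\qquad\alpha\sin(\pi\alpha/2)\rho^{\alpha-1}\le\psi_s\le\rho^{\alpha-1}.$$
On $y=0$, by \eqref{alpha},
\begin{equation}\label{key}
\psi_y+\ell\psi_s=\alpha s^{\alpha-1}\big(\ell\sin(\pi\alpha/2)-\cos(\pi\alpha/2)\big)=0.
\end{equation}
Put
$$\Psi(s,y)=\psi+C_1(y-y^{1+\delta})-C_2s.$$
We shall choose first $C_1\ge1$ and then $C_2>0$. After that we take $\rho_0<y_0$, smaller than half the injectivity radii of the metrics $\mathfrak g_y$, and so small that
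\begin{equation}\label{small}
\Psi\ge\rho/2,\qquad0<\Psi_s\le\rho^{\alpha-1}\qquad(0<\rho\le\rho_0).
\end{equation}
Thanks to \eqref{small}, the constants $C$ in Steps 2 and 3 do not depend on $C_1,C_2,\rho_0$.

Let $s=s(x,x',y)$ be half the $\mathfrak g_y$-distance between $x$ and $x'$. Near the diagonal, $s^2$ is smooth and vanishes to second order on the diagonal for every $y$. Hence
\begin{equation}\label{sy}
|s_y|+|s_{yy}|\le Cs.
\end{equation}
With $A=2/\rho_0\ge1$, we claim that
$$\Theta(t,x,x',y)=q(t,x,y)-q(t,x',y)-2A\Psi(s,y)\le0\qquad\text{on }\{\rho\le\rho_0\}.$$
Taking $y=0$, and using $|q|\le1$ for distant points, this proves the proposition. Suppose that $\Theta$ has a positive maximum. At the maximum point we have $t<S$, $s>0$ and, by \eqref{small}, $\rho<\rho_0$. Let $e'$ and $e$ be the unit tangents, at $x'$ and $x$, of the minimizing $\mathfrak g_y$-geodesic from $x'$ to $x$.

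Step 2. \emph{The maximum is not at $y>0$.} For a function $h$ write $\{h\}=h(t,x,y)-h(t,x',y)$. Since $t<S$, we have $\{\p_tq\}\le0$. Varying $y$ and using \eqref{sy}, we get
$$\{q_{yy}\}\le2A(\Psi_{yy}+C\rho^{\alpha-1}).$$
Complete $e_1=e$ to an orthonormal frame $e_1,\dots,e_{d-1}$ which is parallel along the geodesic, and let $q_{ii}$ denote the covariant second derivatives. Move $x$ and $x'$ away from each other along the geodesic at unit speed. Then $s$ grows at unit speed, so $\{q_{11}\}\le2A\Psi_{ss}$. For $i\ge2$, move both points along the geodesics with initial velocity $e_i$. The first derivative of $s$ is zero. Its second derivative is at most $Cs$, by the second variation formula. Thus $\{q_{ii}\}\le CAs\Psi_s\le CA$.

We add these inequalities. Since $\rho^{\alpha-1}\le y^{\delta-1}$, we obtain
$$-2y^{\delta-1}\le2A(\Psi_{ss}+\Psi_{yy}+C\rho^{\alpha-1})\le2A(C-C_1\delta)y^{\delta-1}.$$
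This is impossible for $C_1=(C+2)/\delta$.

Step 3. \emph{The maximum is not at $y=0$.} The tangential differentials of $q$ at $x$ and $x'$ are $2A\Psi_sD_xs$ and $-2A\Psi_sD_{x'}s$. Also $\{q_y\}\le2A(\Psi_y+\Psi_ss_y)$. Subtract the boundary conditions at the two points, with their vectors $\beta\in\cB(x)$ and $\beta'\in\cB(x')$. The first variation formula gives
$$-2\le2A\Big(\Psi_y+\Psi_s\Big(s_y+\frac{\langle\beta,e\rangle-\langle\beta',e'\rangle}2\Big)\Big).$$
The vector $\beta'$ is within $Cs$ of an element of $\cB(x)$, and $e'$ is within $Cs$ of $e$. So the fraction is at most $\ell+Cs$. By \eqref{key}, \eqref{small} and \eqref{sy},
$$-1\le A(\Psi_y+\ell\Psi_s+Cs^\alpha)\le A(C_1-\ell C_2+C).$$
This is impossible for $C_2=(C_1+C+2)/\ell$.
\end{proof}

Let now $W$ solve a smooth problem. Lemma \ref{comp} with $\varphi=0$ gives $\|W\|_\infty\le C$. For a fixed $\mu\in(0,1)$ put $\delta=\mu/2$ and
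$$M(S)=1+|W|_{1+\mu;S},\qquad\Lambda(S)=\sup_{t\le S}\,[\Pi DW(t,\cdot)]_{\mu;\Gamma}.$$
We show that it is enough to control $\Lambda$.

\begin{lemma}\label{red}
There is $\eps_0>0$, depending on the same quantities as $C$, with the following property. Suppose that
\begin{equation}\label{hyp}
\Lambda(S)\le\eps_0M(S')+C'(S'-S)^{-\kappa'}\qquad(T/2\le S<S'<T).
\end{equation}
Then $M(S)\le C(T-S)^{-\kappa}$ for $T/2\le S<T$, where $C,\kappa$ also depend on $C',\kappa'$.
\end{lemma}

\begin{proof}
Put $\eta=S'-S$. Let $\chi(t)$ be a cutoff which equals $1$ on $[0,S]$ and vanishes near $S'$, with $|\chi'|\le C/\eta$. Lemma \ref{lin}(i) for $\chi W$, together with (H2.1), gives
\begin{equation}\label{r1}
M(S)\le C[\Pi DW]_{\mu;[0,S']\times\Gamma}+C\eta^{-1}(1+|W|_{1+\delta;S'}).
\end{equation}
Each component of $\Pi DW$ has the form $VW$, with $V$ a smooth vector field on $\Gamma$. Following the flow of $V$ for a time $r>0$, we see that any function $w$ on $\Gamma$ satisfies
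$$\|Vw\|_\infty\le2r^{-1}\|w\|_\infty+Cr^\mu[Vw]_{\mu;\Gamma}.$$
Take $w=W(t,\cdot)-W(t',\cdot)$ and $r=|t-t'|^{1/2}/\vartheta$, where $0<\vartheta<1$. This gives
$$[\Pi DW]_{\mu;[0,S']\times\Gamma}\le C\vartheta M(S')+C\vartheta^{-\mu}\Lambda(S').$$
Insert this in \eqref{r1}, fix $\vartheta$ small, and apply Lemma \ref{lin}(iii). We obtain
$$M(S)\le\tfrac14M(S')+C_3\Lambda(S')+C\eta^{-\kappa}.$$
Let $\eps_0=1/(4C_3)$. Given $S<S''<T$, take $S'=(S+S'')/2$ and use \eqref{hyp} for the pair $S',S''$. Then
$$M(S)\le\tfrac12M(S'')+C(S''-S)^{-\kappa}.$$
Since $M$ is bounded, the standard iteration \cite[Lemma 6.1]{G} removes the first term on the right.
\end{proof}

\begin{proposition}\label{apriori}
The solution of a smooth problem satisfies \eqref{main}.
\end{proposition}

\begin{proof}
We verify \eqref{hyp} for $\mu=\alpha$. Put $\eta=S'-S$ and $N=\eta^{-1}(1+|W|_{1+\delta;S'})$. Extend the field $V$ above to the collar so that it does not depend on $y$. Then $V$ commutes with $\p_y$, and applying $V$ to \eqref{hjb} gives
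$$\begin{aligned}
|(2\p_t+\p_y^2+\Delta_{\mathfrak g_y})VW|&\le C(1+|DW|+|D^2W|)&&(y>0),\\
|\p_yVW+D_pH\cdot D(VW)|&\le C(1+|DW|)&&(y=0),
\end{aligned}$$
where $D_pH\in\cB(x)$. By (H2.1), $|F(\cdot,W,DW)|_\delta\le C(1+|W|_{1+\delta;S'})$ on $Q_{S'}$. We apply Lemma \ref{lin}(ii) with $r=cy\sqrt\eta$, for a small $c>0$, and find
$$|D^2W|\le CNy^{\delta-1}\qquad\text{for }t\le S+\eta/2.$$
Let $\chi(t)$ equal $1$ on $[0,S]$ and $0$ after $S+\eta/2$, with $|\chi'|\le C/\eta$. Then $q=\chi VW$ satisfies the hypotheses of Proposition \ref{two} on $[0,S']$, with the constant $CN$. Hence $\Lambda(S)\le CN$, and Lemma \ref{lin}(iii) gives \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $W_k$ solve the problems of Lemma \ref{approx}(ii). By Proposition \ref{apriori}, a subsequence converges, with its gradient, uniformly on each $Q_S$, $S<T$. By the interior Schauder estimates it also converges in $C^{1,2}$ locally in $[0,T)\times D$. The limit $W$ satisfies \eqref{main}. It satisfies the first two lines of \eqref{hjb} pointwise, and hence in the viscosity sense.

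Next we check the terminal condition. Given $\eps\in(0,1)$, choose a smooth $\Phi^\eps$ with $|\Phi^\eps-\Phi|\le\eps$ and
$$\p_\nu\Phi^\eps+H_k(t,x,w,D\Phi^\eps)\le0\qquad\text{for all }k,\ t\text{ and }|w|\le\|\Phi\|_\infty+2.$$
To do so, subtract from a smooth approximation of $\Phi$ a small function which vanishes on $\Gamma$ and has a large normal derivative. For large $C_\eps$, the function $\Phi^\eps+C_\eps(T-t)$ is a classical supersolution of each approximate problem for $T-t\le\eps/C_\eps$. By Lemma \ref{comp}, $W_k\le\Phi+C\eps$ at these times when $k$ is large. The lower bound is symmetric. So $W$ extends continuously to $Q_T$, with $W(T,\cdot)=\Phi$.

Finally, let $w$ be any viscosity solution. On $Q_S$ the functions $W_k$ solve \eqref{hjb} up to errors which tend to zero uniformly. Lemma \ref{comp} with $\varphi=W_k$ gives, in the limit, $|w-W|\le C\|w(S,\cdot)-W(S,\cdot)\|_\infty$ on $Q_S$. Letting $S\uparrow T$, we get $w=W$.
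\end{proof}

\section{Scalar control of the reflection}

In this section $n=d-1$ and $\HH=\{z=(x,y):x\in\R^n,\ y\ge0\}$. We write $\nabla$ for the gradient in $x$ and $D$ for the gradient in $z$. Fix a unit vector $\tau\in\R^n$, a vector $m\in\R^n$ and $L>0$, and put $L'=L+|m|$. We consider functions $q\in C^1(\HH)$ such that
\begin{equation}\label{class}
\Delta q=0\quad(y>0),\qquad|q_y+m\cdot\nabla q|\le L|\p_\tau q|\quad(y=0).
\end{equation}
The first lemma is classical \cite{L87}, and we recall its short proof.

\begin{lemma}\label{hold}
There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $L'$, such that \eqref{class} implies $\|q\|_{C^\gamma(\{|z|\le1/2\})}\le C\sup_{|z|\le1}|q|$.
\end{lemma}

\begin{proof}
Consider $\varphi=\frac18-|x|^2+(L'+1)y+(n+1)y^2$ on $\{|x|\le\frac12,\ 0\le y\le\eps\}$, with $\eps$ so small that $\varphi<0$ for $|x|=\frac12$. Suppose that $0\le q\le1$ for $|z|\le1$. Replacing $q$ by $1-q$ if necessary, we have $q(0,\eps)\ge\frac12$. By Harnack's inequality, $q\ge c>0$ on the top of the cylinder. Since $\Delta\varphi>0$, and $\varphi_y>L'|\nabla\varphi|$ on $y=0$, the maximum principle gives $q\ge c\varphi$. So the oscillation of $q$ drops by a fixed factor near the origin. Iteration and the interior estimates finish the proof.
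\end{proof}

We decrease $\gamma$, if necessary, so that $\cos(\pi\gamma/2)-L'\sin(\pi\gamma/2)\ge\frac12$. For $s\ge0$ put $\rho=(s^2+y^2)^{1/2}$ and
$$\Theta_q(x,s,y)=q(x+s\tau,y)-q(x-s\tau,y).$$
The next lemma carries monotonicity in the direction $\tau$ from the interior down to the boundary.

\begin{lemma}\label{mono}
There are $0<y_1<\rho_0<1$ and $\delta_0>0$, depending only on $n$ and $L'$, with the following property. Let $q$ satisfy \eqref{class} and
$$\p_\tau q\ge1\quad(|x|\le3,\ y_1\le y\le\rho_0),\qquad\Theta_q\ge-\delta_0s\rho^{\gamma-1}\quad(|x|\le2,\ \rho\le\rho_0).$$
Then $\p_\tau q\ge0$ for $|x|\le1$ and $0<y<\rho_0$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_q$. Since $\Theta_{ss}=\p_\tau^2\Theta$, we have $\mathcal P\Theta=0$ for the degenerate elliptic operator
$$\mathcal P=\p_s^2+\p_y^2+(\Delta_x-\p_\tau^2).$$
The numbers $\Theta_s$ and $\p_\tau\Theta$ are the sum and the difference of $\p_\tau q(x\pm s\tau,y)$. So \eqref{class} implies
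\begin{equation}\label{thb}
\Theta_y\le L'(|\Theta_s|+|\nabla\Theta|)\qquad(y=0).
\end{equation}
Fix $|x_0|\le1$ and put $r=|x-x_0|$. The function $\psi=\mathrm{Im}(y+is)^\gamma$ satisfies $\gamma s\rho^{\gamma-1}\le\psi\le s\rho^{\gamma-1}$. On the set $\{r\le1,\ \rho\le\rho_0\}$ we compare $\Theta$ with
$$\Psi=s(y+C_1y^{1+\gamma})-s^3-r^2\psi,\qquad C_1=(2n+5)/\gamma.$$
For $s,y>0$,
$$\mathcal P\Psi=C_1\gamma(1+\gamma)sy^{\gamma-1}-6s-2(n-1)\psi>0.$$
For $y=0<s\le\rho_0$, with $\rho_0$ small,
$$\begin{aligned}
\Psi_y-L'(|\Psi_s|+|\nabla\Psi|)&\ge s-3L's^2+\frac\gamma2r^2s^{\gamma-1}-2L'rs^\gamma\\
&\ge s-3L's^2-\frac{2L'^2}\gamma s^{1+\gamma}>0.
\end{aligned}$$
In view of \eqref{thb}, a negative minimum of $\Theta-\Psi$ can occur only where $s=0$, $r=1$ or $\rho=\rho_0$.

For $s=0$ both functions vanish. Decrease $\rho_0$ so that $\rho_0+C_1\rho_0^{1+\gamma}\le\gamma/2$. Then $\Psi\le-\frac\gamma2s\rho^{\gamma-1}$ for $r=1$. Choose $y_1$ so small that $\Psi\le-\frac12s\rho_0^2$ for $\rho=\rho_0$ and $y\le y_1$. On these two parts $\Theta\ge\Psi$, provided that $\delta_0=\frac12\min(\gamma,\rho_0^{3-\gamma})$. For $\rho=\rho_0$ and $y\ge y_1$ we have $\Theta\ge2s\ge\Psi$.

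Thus $\Theta\ge\Psi$ on the whole set. Take $x=x_0$, divide by $2s$ and let $s\downarrow0$. This gives $\p_\tau q(x_0,y)\ge y/2$.
\end{proof}

We can now classify the blow-up limits.

\begin{proposition}\label{liou}
Let $\cB\subset\R^n$ be a segment or a point. Let $h:\R^n\to\R$ be convex, with gradient in $\cB$ almost everywhere. Let $v$ be a function on $[0,\infty)\times\HH$ with $[v]_{1+\mu}<\infty$ for some $\mu\in(0,1)$, and
$$\p_tv+\tfrac12\Delta v=0\quad(y>0),\qquad v_y+h(\nabla v)=0\quad(y=0).$$
Then, up to an affine function of $z$, $v$ depends only on $(x\cdot e_0,y)$ for some unit vector $e_0$. If $\mu<1-\omega(\cB)/\pi$, then $v$ is affine.
\end{proposition}

\begin{proof}
Let $m$ be an end of $\cB$ and $\tau$ its direction. Then $h(p)=m\cdot p+h_0(\tau\cdot p)$, where $h_0$ is $L$-Lipschitz for some $L>0$. The interior estimates give
\begin{equation}\label{dec}
|\p_tv|+|D^2v|\le Cy^{\mu-1}.
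\end{equation}

Step 1. \emph{$v$ is independent of $t$ and convex in $x$.} Let $w$ be one of the functions
$$\pm\big(v(t+t_0,x,y)-v(t,x,y)\big),\qquad2v(t,x,y)-v(t,x+e,y)-v(t,x-e,y),$$
where $t_0>0$ and $e\in\R^n$. Then $w$ is bounded and solves $\p_tw+\frac12\Delta w=0$. By \eqref{dec}, it tends to $0$ uniformly as $y\to\infty$. Since $h$ is convex and $L'$-Lipschitz, $w_y\ge-L'|\nabla w|$ on $y=0$. On the strip $0\le y\le R$ let
$$\varphi=\sqrt{1+|x|^2}+t+(L'+1)(R-y)+(n+2)(R^2-y^2).$$
We have $\p_t\varphi+\frac12\Delta\varphi<0$, and $\varphi_y<-L'|\nabla\varphi|$ on $y=0$. So for $\eps>0$ the maximum of $w-\eps\varphi$ is attained on $y=R$. Letting $\eps\downarrow0$ and then $R\to\infty$, we get $w\le0$, as required.

We subtract an affine function and change $h_0$ accordingly, so that $v(0)=0$, $Dv(0)=0$ and $h_0(0)=0$. From now on we assume that $v\not\equiv0$. We shall twice use the following observation.

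\smallskip
$(*)$ \emph{If $q\in C^1(\HH)$ is harmonic, $|Dq|=o(|z|)$ at infinity, and $q_y+m\cdot\nabla q=0$ on $y=0$, then $q$ is affine.}
\smallskip

\noindent Indeed, $q_y+m\cdot\nabla q$ vanishes identically, by odd reflection and Liouville's theorem. So $q$ is constant in the direction $(m,1)$. It thus extends to an entire harmonic function with sublinear gradient.

Step 2. \emph{Blow-down.} Fix $\mu'\in(\mu,1)$ and let $N(R)=\sup_{|z|\le R}|Dv|\le CR^\mu$. Let $R_j$ maximize $R^{-\mu'}N(R)$ on $[j,\infty)$, and put
$$v_j(z)=\frac{v(R_jz)}{R_jN(R_j)}.$$
Then $\sup_{|z|\le1}|Dv_j|=1$, and $|Dv_j(z)|\le|z|^{\mu'}$ for $|z|\ge1$. The function $v_j$ and its difference quotients in $x$ satisfy \eqref{class}. By Lemma \ref{hold}, $\nabla v_j$ is bounded in $C^\gamma$ on bounded sets. So is $\p_yv_j$, since it is harmonic and its boundary values are a Lipschitz function of $\nabla v_j$. Along a subsequence, $v_j\to v_\infty$ locally in $C^1(\HH)$, and smoothly for $y>0$. The limit is harmonic, convex in $x$ and not affine. It satisfies \eqref{class} and $Dv_\infty(0)=0$.

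We claim that $\p_\tau^2v_\infty>0$ for $y>0$. If not, this nonnegative harmonic function vanishes identically. By convexity, $\nabla\p_\tau v_\infty=0$. Then $\p_\tau v_\infty$ is a sublinear harmonic function of $y$ alone which vanishes at the origin, so it is zero. Now \eqref{class} and $(*)$ make $v_\infty$ affine, a contradiction. It follows that $\p_\tau^2v\not\equiv0$, and so $\p_\tau^2v>0$ for $y>0$ as well.

Step 3. \emph{Let $e\in\R^n$ be such that $\p_\tau\p_ev\ge0$ and $\p_\tau\p_ev_\infty\not\equiv0$. Then $\p_\tau\p_{e+e'}v\ge0$ in the whole half-space for all small $e'\in\R^n$.}

The harmonic function $\p_\tau\p_ev_\infty$ is nonnegative. So it is at least $2c>0$ on $\{|x|\le4,\ y_1\le y\le\rho_0\}$. Let
$$q(x,y)=\frac{v_j(x+\eps(e+e'),y)-v_j(x,y)}{c\,\eps}.$$
This function satisfies \eqref{class}. If $|e'|$ and $\eps>0$ are below a fixed threshold and $j$ is large, it satisfies the first hypothesis of Lemma \ref{mono}.

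To check the second one, write $q=q_1+q_2$ with $q_1=(v_j(x+\eps e,y)-v_j(x,y))/(c\eps)$. Since $\p_\tau\p_ev_j\ge0$, we have $\Theta_{q_1}\ge0$. The function $q_2$ is an average of translates of $c^{-1}\p_{e'}v_j$. By Step 2, on bounded sets $|\Theta_{q_2}|\le C|e'|s^\gamma$. The interior estimates also give $|\Theta_{q_2}|\le C|e'|sy^{\gamma-1}$. Hence $|\Theta_{q_2}|\le C|e'|s\rho^{\gamma-1}$, with $C$ independent of $j$ and $\eps$.

So Lemma \ref{mono} applies for small $|e'|$. Letting $\eps\downarrow0$ and scaling back, we obtain $\p_\tau\p_{e+e'}v\ge0$ for $|x|\le R_j$ and $0<y<\rho_0R_j$. It remains to let $j\to\infty$.

Step 4. \emph{$v$ is two-dimensional.} Fix $e\in\R^n$ and let $\varrho=\p_\tau\p_ev/\p_\tau^2v$. Step 3, applied to the vector $\tau$, shows that $\varrho$ is bounded. Put $\lambda=\sup\varrho$, so that $\p_\tau\p_{\lambda\tau-e}v\ge0$. If $\p_\tau\p_{\lambda\tau-e}v_\infty\not\equiv0$, then Step 3 with $e'=-\eps\tau$ gives $\varrho\le\lambda-\eps$, which is absurd. Therefore
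$$\p_\tau\p_ev_\infty=(\sup\varrho)\,\p_\tau^2v_\infty.$$
Replacing $e$ by $-e$, we get the same identity with $\inf\varrho$. So $\varrho$ is constant.

Since $e$ was arbitrary, $\nabla\p_\tau v$ is everywhere parallel to one unit vector $e_0$. For $e\perp e_0$, the function $q=v(x+e,y)-v(x,y)$ satisfies \eqref{class} and $\p_\tau q=0$. By $(*)$ it is affine. Since $q=O(|z|^\mu)$, it is constant. Thus $\p_ev$ is constant, and hence zero. This proves the first assertion.

Step 5. \emph{The planar problem.} Write $v=v(\xi,y)$ with $\xi=x\cdot e_0$. The function $G=v_\xi-iv_y$ is holomorphic in $\zeta=\xi+iy$. On the real axis, $G=v_\xi+ih(v_\xi e_0)$ and $v_\xi$ is nondecreasing. Let $\mathcal S$ be the closed convex sector spanned by the numbers $1+i\beta\cdot e_0$, $\beta\in\cB$. Its opening is at most $\omega(\cB)<\pi$. For $\eps>0$, the bounded holomorphic function $G(\zeta+\eps)-G(\zeta)$ has its boundary values in $\mathcal S$. By the Poisson formula all its values lie in $\mathcal S$, and hence so do those of $G'$. Since $G'\not\equiv0$, the open mapping theorem shows that $G'$ has no zeros.

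Suppose that $\mu<1-\omega(\cB)/\pi$, and choose $\omega'$ with $\omega(\cB)<\omega'<\pi(1-\mu)$. Let $e^{i\theta}$ bisect $\mathcal S$. Then $\mathrm{Re}\big((e^{-i\theta}G')^{\pi/\omega'}\big)$ is a positive harmonic function in the half-plane. By Harnack's inequality it is at least $c/y$ at $\zeta=iy$ for $y\ge1$. By \eqref{dec} it is at most $Cy^{-(1-\mu)\pi/\omega'}=o(1/y)$. This contradiction shows that $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Fix $\mu<1-\omega/\pi$. Let $W_k$ be the approximate solutions, and let $M_k,\Lambda_k$ be their norms as in Lemma \ref{red}. We claim that there is $r_0>0$ such that, for all large $k$ and all $T/2\le S<S'<T$,
\begin{equation}\label{claim}
|\Pi DW_k(t,x)-\Pi DW_k(t,x')|\le\eps_0M_k(S')|x-x'|^\mu
\end{equation}
whenever $t\le S$, $x,x'\in\Gamma$ and $|x-x'|\le r_0\sqrt{S'-S}$. For more distant points the H\"older quotient is at most $2(r_0\sqrt{S'-S})^{-\mu}\sup_{Q_{S'}}|DW_k|$, to which Lemma \ref{lin}(iii) applies. So the claim gives \eqref{hyp} uniformly for large $k$, and the theorem follows from Lemma \ref{red}.

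Suppose that the claim is false. Then, along a subsequence, \eqref{claim} fails for some $S_k,S_k',t_k,x_k,x_k'$ such that $r_k=|x_k-x_k'|$ satisfies $r_k^2/(S_k'-S_k)\to0$. In particular $r_k\to0$, and we may assume that $x_k\to x_*$. Take coordinates on $\Gamma$ which are orthonormal at $x_*$. Together with $y$, they identify a neighborhood of $x_*$ in $\bar D$ with a part of $\HH$. In these coordinates put $N_k=M_k(S_k')$ and
$$v_k(t,z)=\frac{W_k(t_k+r_k^2t,\,x_k+r_kz)-W_k(t_k,x_k)-r_kDW_k(t_k,x_k)\cdot z}{N_kr_k^{1+\mu}}.$$
The domains of the $v_k$ exhaust $[0,\infty)\times\HH$, and $[v_k]_{1+\mu}\le C$. Along a subsequence, $v_k\to v$ and $Dv_k\to Dv$ locally uniformly. The variation of $\Pi$ and of the coordinate frame contributes only $O(N_kr_k)$ to the left side of \eqref{claim}. So the failure of \eqref{claim} shows that $\nabla v(0,\cdot)$ is not constant.

The lower order terms in the equation for $W_k$ are $O(N_k)$, and they become $O(r_k^{1-\mu})$ after rescaling. Hence $\p_tv+\frac12\Delta v=0$. For the boundary condition, regard $H_k$ as a function of the tangential gradient. Put $p_k=\nabla W_k(t_k,x_k)$, $w_k=W_k(t_k,x_k)$, $\lambda_k=N_kr_k^\mu$ and
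$$h_k(p)=\lambda_k^{-1}\big(H_k(t_k,x_k,w_k,p_k+\lambda_kp)-H_k(t_k,x_k,w_k,p_k)\big).$$
By (H2.1), freezing $(t,x,w)$ in $H_k$ costs $O(N_kr_k)$ on bounded sets of the rescaled variables. Therefore, locally uniformly on $y=0$,
$$\p_yv_k+h_k(\nabla v_k)=O(r_k^{1-\mu}).$$
The functions $h_k$ are convex, vanish at $0$, and have gradients in $\cB_k(x_k)$. A subsequence converges to a convex function $h$ with gradient in $\cB(x_*)$, and $v_y+h(\nabla v)=0$ on $y=0$. By Proposition \ref{liou}, $v$ is affine. This is a contradiction.
\end{proof}

\section{Appendix}

\subsection{Smooth approximations}

\begin{proof}[Proof of Lemma \ref{approx}]
(i) Results of this kind are classical \cite{Do,U}. We give an argument which needs only our growth conditions. A smooth parabolic problem with a nonlinear oblique condition and compatible $C^{2+\alpha}$ data has a unique $C^{2+\alpha}$ solution for a short time \cite[Section 8.5]{Lu}. It is $C^\infty$ in the interior. Let $(t_0,T]$ be an interval of existence. It suffices to bound $|W|_{2+\alpha}$ on $[t_1,T]\times\bar D$ uniformly as $t_1\downarrow t_0$.

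Proposition \ref{apriori} is an a priori estimate, and it applies on $[t_1,T]$. Together with the regularity near $T$, it bounds $|W|_{1+\alpha}$ uniformly. Hence $F(\cdot,W,DW)$ and $D_pH(\cdot,W,DW)$ are bounded in $C^\alpha$. Near a boundary point, let $\beta_0$ be the value of $D_pH(\cdot,W,DW)$ at that point, and write the boundary condition as
$$\p_\nu W+\beta_0\cdot DW=\beta_0\cdot DW-H(\cdot,W,DW).$$
On a cylinder of radius $r$ we have $|D_pH-\beta_0|\le Cr^\alpha$. So the $C^{1+\alpha}$ norm of the right side is there at most $Cr^\alpha|W|_{2+\alpha}+C(1+|W|_{2+\alpha/2})$. The local Schauder estimates for linear oblique problems \cite[Chapter IV]{LSU} give
$$|W|_{2+\alpha}\le Cr^\alpha|W|_{2+\alpha}+C_r(1+|W|_{2+\alpha/2}),$$
with constants that may depend on the smooth data. Fixing $r$ small and interpolating, we obtain the bound.

(ii) Extend $F$ and $H$ by nearest point projection in $t$ and $x$. Convolve them in all variables with a nonnegative kernel of width $1/k$. This gives $F_k$ and a function $\tilde H_k$ whose $p$-gradient lies within $C/k$ of the convex set $\cB(x)$. The $p$-gradient of $\tilde H_k(t,x,w,\Pi(x)p)$ then lies in
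$$\tilde\cB_k(x)=\cB(x)+\{\beta\in T_x\Gamma:\langle\beta,\beta\rangle^{1/2}\le C/k\}.$$
With $c_k=\ell/(\ell+C/k)$, put $H_k=c_k\tilde H_k(t,x,w,\Pi(x)p)$ and $\cB_k=c_k\tilde\cB_k$. These sets have diameter at most $2\ell$, and each operation preserves convexity in $p$.

Finally, take smooth functions $\tilde\Phi_k\to\Phi$. Add to $\tilde\Phi_k$ a smooth function, bounded by $1/k$, which vanishes on $\Gamma$ and has normal derivative $-\p_\nu\tilde\Phi_k-H_k(T,x,\tilde\Phi_k,D\tilde\Phi_k)$. The sum $\Phi_k$ satisfies the compatibility condition.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

Step 1. \emph{Estimates for the state.} Let $\phi$ be smooth on $\bar D$ and positive in $D$, with $\phi=0$ and $\p_\nu\phi=1$ on $\Gamma$. Since $\beta$ is tangent to $\Gamma$, It\^o's formula gives $\phi(X_s)=\phi(x)+I_s+K_s$, where $I$ is an It\^o process with bounded coefficients. As $K$ increases only when $\phi(X)=0$, we have $K_s-K_r\le\sup_{r\le r'\le s}|I_{r'}-I_r|$. Hence, uniformly over the admissible controls,
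\begin{equation}\label{Kest}
E[e^{cK_T}]\le C_c,\qquad E\Big[\sup_{r\le s\le r+h}\big(|X_s-X_r|+K_s-K_r\big)^4\Big]\le Ch^2.
\end{equation}

Step 2. \emph{The upper bound.} Fix $S\in(t,T)$, and put $\hat Y_s=W(s,X_s)$ and $\hat Z_s=(\sigma^TDW)(s,X_s)$. Apply It\^o's formula to $W_k(s,X_s)$, use the equations for $W_k$, and let $k\to\infty$. Since $W_k$ and $DW_k$ converge uniformly on $Q_S$, we get on $[t,S]$
\begin{equation}\label{ito}
-d\hat Y_s=(F-b\cdot DW)\,ds+(H-\beta\cdot DW)\,dK_s-\hat Z_s\,dB_s,
\end{equation}
where $F$ and $H$ are evaluated at $(s,X_s,W,DW)$. By \eqref{ham}, the processes
$$R_s=F-b\cdot DW-f(s,X_s,\hat Y_s,\hat Z_s,u^1_s),\qquad R'_s=H-\beta\cdot DW-g(s,X_s,\hat Y_s,u^2_s)$$
are nonnegative, the second being defined when $X_s\in\Gamma$. Subtract \eqref{gbsde} from \eqref{ito} and linearize $f$ and $g$. This gives
\begin{equation}\label{gap}
W(t,x)-Y_t=E\Big[\mathcal E_S(\hat Y_S-Y_S)+\int_t^S\mathcal E_s(R_s\,ds+R'_s\,dK_s)\,\Big|\,\cF_t\Big].
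\end{equation}
Here $\mathcal E_t=1$ and $d\mathcal E_s=\mathcal E_s(c^1_s\,ds+c^2_s\,dK_s+c^3_s\,dB_s)$, with processes $c^i$ bounded by the Lipschitz constants of $f$ and $g$. So $\mathcal E>0$, and by \eqref{Kest} all moments of $\sup_s\mathcal E_s$ are bounded uniformly in the control.

We also have
$$Y_S-\hat Y_S=E\Big[\Phi(X_T)-W(S,X_S)+\int_S^Tf\,ds+\int_S^Tg\,dK_s\,\Big|\,\cF_S\Big].$$
By Lemma \ref{pz}, \eqref{Kest} and the continuity of $W$ on $Q_T$, this tends to $0$ in $L^{4/3}$ as $S\uparrow T$, uniformly in the control. Thus \eqref{gap} gives $J(t,x;u)\le W(t,x)$ a.s.

Step 3. \emph{Nearly optimal controls.} Given $\eps>0$, fix $S$ so that $E[\mathcal E_S|\hat Y_S-Y_S|]\le\eps$ for all controls. Take a uniform grid $(t_i)$ of $[t,S]$ with mesh $h\le1$. Let $\bar X_i$ be a point of $\Gamma$ nearest to $X_{t_i}$, chosen measurably. On $[t_i,t_{i+1})$, let $u^1$ be an $\eps$-maximizer in $F(\cdot,W,DW)$ at $(t_i,X_{t_i})$, and let $u^2$ be an $\eps$-maximizer in $H(\cdot,W,DW)$ at $(t_i,\bar X_i)$. By compactness, both can be taken from fixed finite sets. After time $S$ use any constant control.

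Put $o_h=\max_i\sup_{t_i\le s\le t_{i+1}}|X_s-X_{t_i}|$. By \eqref{Kest}, $E[o_h^4]\le Ch$. If $s\in[t_i,t_{i+1})$ and $X_s\in\Gamma$, then $|X_s-\bar X_i|\le2o_h$. So \eqref{main} gives
$$R_s,\ R'_s\le\eps+C_S(h^{1/2}+o_h)^\alpha.$$
From \eqref{gap} and H\"older's inequality,
$$E[W(t,x)-J(t,x;u)]\le C\eps+C_Sh^{\alpha/4}.$$
The random variable on the left is nonnegative. Letting $h\downarrow0$ and then $\eps\downarrow0$ completes the proof. \qed

\end{document}
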